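# On the Basin of Attraction of the Global Minimum of a Quadratic Binary Functional

Claude

*Autonomous unpublished manuscript*

Local minimization of a quadratic functional of $N$ binary variables is studied when the start point is the ground state with each spin reversed with probability $d$. For Sherrington–Kirkpatrick matrices it is proved that the maximal (greedy) dynamics returns exactly to the ground state for $d$ up to order $1/\log\log N$. Below this scale its trajectory is asymptotically the shortest one. With a decreasing penalty for leaving the start point, the exact ground state is found in $O(N^2)$ operations for all $d$ below an absolute constant. For Edwards–Anderson matrices the return probability is $e^{-\Theta(d^2N)}$ for the maximal dynamics and $e^{-\Theta(dN)}$ for the random and minimal ones.

*Keywords:* Spin glass, Ground state, Greedy algorithm, Basin of attraction.

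## 1. Introduction

We consider the energy
$$E(\mathbf s)=-\frac12\sum_{i,j=1}^N J_{ij}s_is_j,\qquad s_i=\pm1,\quad J_{ij}=J_{ji},\quad J_{ii}=0. \tag{1}$$
In the Edwards–Anderson (EA) model the couplings are independent standard normal variables on the edges of an $L\times L$ torus, and zero elsewhere. In the Sherrington–Kirkpatrick (SK) model all $J_{ij}$, $i<j$, are independent standard normal. Following [1], we speak of *spin-glass matrices* and *Gaussian matrices*, respectively. In both cases the minimizer of (1), the *ground state* $\mathbf s^*$, is almost surely unique up to sign.

Litinskii [1] simulated three descent rules started at relative distance $d$ from $\mathbf s^*$. Below a critical distance $d_c$ the greedy rule found the ground state most often, and it needed about $dN$ flips. He estimated $d_c\approx0.3,\ 0.2,\ 0.15$ for spin-glass matrices with $N=100,\ 400,\ 900$, and $d_c\approx0.35$ for Gaussian matrices with $N=400$. These data do not determine what happens as $N\to\infty$.

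Other comparisons of these rules in the SK model use starts that carry no information about $\mathbf s^*$, and are numerical or heuristic [2]–[4]. Rigorous mean-field equations are known for systematic scans with $O(N)$ updates [5], but they do not resolve individual spins. Message passing approximates the ground state energy under a full-support hypothesis [6], [7], without identifying the ground state. A noisy copy of the optimum is also known to improve approximation guarantees for Max-Cut [8], [9]. For lattice models, Newman and Stein [10] showed that basins of attraction have measure zero in infinite volume. We know of no earlier theorem on exact return to the SK ground state from an extensive or nearly extensive distance.

Exact return is understood for the Hopfield model at low load [11], where the target is built into the matrix and its local fields are large. The SK ground state is instead a complicated function of the matrix, and it is expected to be only marginally stable [12], [13]. A perturbation of $dN$ spins changes the fields by about $\sqrt{dN}$, which should destabilize a comparable number of correct spins.

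The main goal of this paper is to prove that exact return takes place nevertheless (Theorems 2 and 3). An additional goal is to find the order of the critical distance of all three rules in the EA model (Theorem 1).

## 2. The dynamics

For $A\subset[N]=\{1,\dots,N\}$ let $\mathbf s^A$ be $\mathbf s^*$ with the spins of $A$ reversed. A trajectory is a sequence of sets $A_0,A_1,\dots$. The start set $A_0$ contains each spin with probability $d\le1/2$, independently of the other spins and of $\mathbf J$. Probabilities include the randomness of the matrix. The letters $c,C$ denote positive absolute constants that may change from line to line.

Put
$$W_{ij}=J_{ij}s_i^*s_j^*,\qquad W(A,B)=\sum_{i\in A}\sum_{j\in B}W_{ij},\qquad Q(A)=W(A,A).$$
Let $h_i=\sum_jW_{ij}\ge0$ be the local fields in the ground state, and let $h(A)=\sum_{i\in A}h_i$. Then
$$U(A):=\tfrac12\big(E(\mathbf s^A)-E(\mathbf s^*)\big)=W(A,A^c)=h(A)-Q(A)\ge0 .$$
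The *gain* of spin $i$ is
$$g_i(A)=U(A)-U(A\triangle\{i\})=\begin{cases}h_i-2W(i,A),&i\in A,\\ 2W(i,A)-h_i,&i\notin A.\end{cases} \tag{2}$$
Consequently
$$\sum_{i\in A}g_i(A)=h(A)-2Q(A)=2U(A)-h(A). \tag{3}$$

A *descent* flips one spin of positive gain at a time, until none is left. The *maximal dynamics* chooses the largest gain. The *minimal dynamics* chooses the smallest positive gain. The *random dynamics* chooses uniformly among the spins of positive gain. Ties have probability zero.

We also introduce the *anchored dynamics*, which uses only $\mathbf J$ and the start point $\mathbf s(0)$. Coupling a system to a reference configuration is a familiar device [14]. Here the coupling is switched off gradually. Let $\tau=\log\log N$, and let dist be the Hamming distance.

1. Go through the levels $\theta=\sqrt N,\ \sqrt N/2,\ \sqrt N/4,\dots$ as long as $\theta\ge\tau$. At each level flip, in any order, spins that lower $\frac12E(\mathbf s)+\theta\,\mathrm{dist}(\mathbf s,\mathbf s(0))$ by more than $\theta/4$, until none is left.
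2. List the spins with $|\sum_jJ_{ij}s_j|\le\log N$. Try reversing each set of at most $\tau^2$ listed spins, and output the configuration of lowest energy.

## 3. Spin-glass matrices

Let $P_{\max},P_{\rm rand},P_{\min}$ be the probabilities that the three descents end at $\pm\mathbf s^*$.

**Theorem 1.** *For $N=L^2$, $L\ge5$ and $0\le d\le1/2$,*
$$e^{-12d^2N}\le P_{\max}\le e^{-cd^2N},\qquad e^{-2dN}\le P_{\rm rand},\,P_{\min}\le e^{-cdN}.$$
*The upper bound $e^{-cd^2N}$ holds for every descent.*

*Proof.* **1) Lower bounds.** The set $A_0$ is empty with probability $(1-d)^N\ge e^{-2dN}$. This gives the bound for the random and minimal dynamics.

Suppose that the sites of $A\neq\emptyset$ are at mutual lattice distances at least 3. Then $g_j(A)=h_j>0$ for $j\in A$. A site $i\notin A$ with no neighbor in $A$ has negative gain. Otherwise it has exactly one neighbor $j\in A$, and
$$g_i(A)=2W_{ij}-h_i=h_j-U(\{i,j\})<g_j(A).$$
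So the maximal dynamics removes a site of $A$, and by induction it reaches $\emptyset$. There are $6N$ pairs of sites at distance 1 or 2. Decreasing events in a product space are positively correlated (Harris's inequality). Hence $A_0$ contains no such pair with probability at least $(1-d^2)^{6N}\ge e^{-12d^2N}$.

**2) Upper bounds.** We use strong bonds that freeze their endpoints, in the spirit of [10]. Choose at least $cN$ horizontal segments of four sites so that no edge meets two segments. Label the sites of a segment $1,2,3,4$. Call the segment *special* if
$$|J_{12}|>10,\qquad |J_{34}|>10,\qquad 3<|J_{23}|<4,$$
and all other couplings meeting it have modulus below $0.1$. Segments are special independently, with a fixed positive probability.

In the ground state all three bonds of a special segment are satisfied. Otherwise reversing $\{1\}$, $\{4\}$ or $\{1,2\}$ would lower the energy. While the bond $12$ or $34$ is satisfied, neither of its endpoints can flip. Thus a descent fails if the set of reversed sites of a special segment ever equals $\{1,2\}$. This happens at the start with probability $d^2(1-d)^2$, independently for different segments. We obtain the bound $e^{-cd^2N}$.

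With probability $d(1-d)^3$ only site 1 is reversed at the start. Until site 1 or 2 moves, we then have
$$0<g_2\le|J_{12}|-2.8<|J_{12}|-0.3\le g_1 .$$
One of the two must eventually move, and the descent fails if site 2 moves first. The minimal dynamics always moves site 2 first. Each time the random dynamics first touches one of these pairs, it picks site 2 with conditional probability $1/2$. In both cases the success probability is at most $(1-cd)^{cN}$. ∎

**Summary.** The critical distance has order $N^{-1/2}$ for the maximal dynamics and $N^{-1}$ for the other two. No descent improves on the order $N^{-1/2}$.

## 4. Gaussian matrices

**Theorem 2.** *There are absolute constants $c,C,d_0>0$ such that the maximal dynamics in the SK model has the following properties.*

*(a) For $N\ge16$ it ends at $\mathbf s^*$ with probability at least*
$$1-Cd\log\log N-\frac{C}{\log\log N}.$$

*(b) If $d\log\log N\to0$ and $dN\ge\log^2N$, the number of flips divided by $dN$ tends to 1 in probability.*

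*(c) Fix $0<d\le d_0$ and put $\varepsilon=\exp(-e^{c/d})$. With probability at least $1-e^{-c/d}-o(1)$, the trajectory passes within Hamming distance $\varepsilon N$ of $\mathbf s^*$ and ends at energy at most $E(\mathbf s^*)+\varepsilon N^{3/2}$.*

**Theorem 3.** *There is an absolute constant $d_0>0$ such that, uniformly in $d\le d_0$, the following holds with probability tending to 1. The anchored dynamics outputs $\mathbf s^*$ after $O(N)$ flips and $O(N^2)$ arithmetic operations, whatever the order of the flips.*

Parts 1)–3) describe the landscape around $\mathbf s^*$. Parts 4) and 5) prove Theorem 2, and part 6) proves Theorem 3.

### 1) The couplings seen from the ground state

Regard $W$ as a vector indexed by pairs $i<j$, with basis $e_{ij}$, scalar product $\langle\cdot,\cdot\rangle$ and norm $|\cdot|$. Write $\|\cdot\|$ for the operator norm and $\gamma$ for the standard Gaussian measure in any dimension.

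For each fixed $\mathbf s$, the map $J_{ij}\mapsto J_{ij}s_is_j$ preserves $\gamma$. It takes the event that $\mathbf s$ is a ground state to the convex cone
$$\mathcal K=\{W:\ W(A,A^c)\ge0\text{ for all }A\}.$$
So $W$ has law $\gamma(\cdot\mid\mathcal K)$, which is invariant under permutations of the spins, and $A_0$ is independent of $W$. Pinning a configuration in this way to obtain log-concavity is also used in [15].

We need two standard facts.

**(F1)** An $m\times m$ Gaussian matrix $X$ satisfies $\mathbb P(\|X\|>2\sqrt m+x)\le2e^{-x^2/4}$ for $x\ge0$. See [16]; by Jensen's inequality, deleting the diagonal does not increase the mean of the top eigenvalue.

**(F2)** Under $\gamma$ conditioned on a convex set of positive measure, an $a$-Lipschitz function $f$ satisfies $\mathbb P(f\ge\mathbb Ef+x)\le e^{-x^2/(2a^2)}$ for $x\ge0$ [17].

The next lemma controls the conditional means from one side.

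**Lemma 1.** *Suppose that $\gamma(\Omega)>0$ and $\Omega+\lambda V\subset\Omega$ for all $\lambda\ge0$. Under $\gamma(\cdot\mid\Omega)$ the variable $-\langle V,W\rangle$ has nonpositive mean, and exceeds $x\ge 0$ with probability at most $e^{-x^2/(2|V|^2)}$.*

*Proof.* We have
$$\int_\Omega e^{-\lambda\langle V,w\rangle}d\gamma=e^{\lambda^2|V|^2/2}\gamma(\Omega+\lambda V)\le e^{\lambda^2|V|^2/2}\gamma(\Omega).$$
Differentiate at $\lambda=0$ for the first claim, and use Markov's inequality for the second. ∎

Our directions $V$ will be built from the vectors
$$T_{ikr}=e_{ir}+e_{kr}-e_{ik}\qquad(i,k,r\text{ distinct}).$$
A cut that separates $i$ from $k$ separates $r$ from one of them, so $T_{ikr}\in\mathcal K$. Adding $T_{ikr}$ to $W$ therefore preserves $\mathcal K$. It also leaves every field except $h_r$ unchanged.

### 2) There are few small fields

The next bound is a form of the stability argument of Palmer and Pond [12]; see also [13]. We need it for all moments and all scales, so we give a proof.

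**Lemma 2.** *For $t>0$ and $1\le k\le N$,*
$$\sum_{|A|=k}\mathbb P\big(h(A)\le kt\big)\le\big(C(1+t^2/k)\big)^k .$$

*Proof.* Let $q$ be a large integer, to be fixed in Step 3, and let $8q\le m\le N/8000$. Put $B=[m]$, $n=N-m$, $h_B=(h_i)_{i\in B}$ and $Z_m(u)=\mathbb Ee^{-|h_B|^2/u}$. Write $W=(X,Y)$, where $X$ is the $B\times B$ block, and set
$$f_u(X)=\gamma(\mathcal K)^{-1}\int\mathbf 1_{\mathcal K}(X,Y)\,e^{-|h_B|^2/u}\,\gamma(dY).$$
Thus $Z_m(u)=\int f_u\,d\gamma$.

*Step 1: replacing the block.* Given another block $X'$, put
$$D=X'-X,\qquad r_i=\sum_jD_{ij},\qquad \lambda_i=|r_i|+\|D\|.$$
Obtain $Y'$ from $Y$ by adding $\lambda_i/n$ to each coupling between $i\in B$ and $B^c$.

For any $A$ let $A'=A\cap B$, $A''=B\setminus A$ and $\beta=|A\setminus B|/n$. Passing to $(X',Y')$ changes $U(A)$ by
$$D(A',A'')+(1-\beta)\lambda(A')+\beta\lambda(A'').$$
This is nonnegative, because $D(A',A'')=r(A')-D(A',A')\ge-\lambda(A')$, and likewise $D(A',A'')\ge-\lambda(A'')$. So $(X,Y)\in\mathcal K$ implies $(X',Y')\in\mathcal K$.

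The new fields are $h'_B=h_B+r+\lambda$, and $|r+\lambda|\le3\sqrt m\|D\|$. Hence
$$|h_B|^2\ge\tfrac12|h_B'|^2-9m\|D\|^2.$$
Put $y=h'_B-X'\mathbf 1$. The Gaussian density at $Y$, divided by the density at $Y'$, is
$$\exp\Big(\frac1n\sum_{i\in B}\big(\lambda_iy_i-\tfrac12\lambda_i^2\big)\Big)\le\exp\frac{|y|^2}{2n}\le\exp\frac{|h'_B|^2+m\|X'\|^2}{n}.$$
Since $n\ge4000m$, the translation $Y\mapsto Y'$ gives
$$f_{1000m}(X)\le\exp\Big(\frac{9\|D\|^2}{1000}+\frac{\|X'\|^2}{4000}\Big)f_{4000m}(X').$$
Average over the set $\|X'\|\le3\sqrt m$, which has measure at least $1/2$ by (F1). We obtain
$$f_{1000m}(X)\le2e^{m+\|X\|^2/50}Z_m(4000m). \tag{4}$$

*Step 2: a typical block forces large fields.* Let $X$ have the unconditioned law $\gamma$. Take $q$ empty boxes and process $v=1,\dots,m$ in turn. Put $v$ into the first box $I$ with $X(v,I)\ge\sqrt{|I|}$, and discard $v$ if there is no such box. An empty box always qualifies.

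Given the past, $v$ is discarded with probability at most $0.85^q$. So the set of blocks for which at least $m/2$ vertices are discarded has measure at most
$$2^m0.85^{qm/2}\le2^me^{-qm/32}.$$
Call these blocks exceptional.

At most $m/8+q\le m/4$ vertices enter a box that has fewer than $m/(8q)$ elements. So if $X$ is not exceptional and $(X,Y)\in\mathcal K$, then
$$h(B)\ge\sum_Ih(I)\ge\sum_IX(I,I)\ge\frac m2\sqrt{\frac m{8q}},\qquad\text{whence}\qquad|h_B|^2\ge\frac{m^2}{32q}.$$
Now use $q^2/m\ge q^2/(2m)+1/(1000m)$, then (4), the Cauchy–Schwarz inequality, and the bound $\int e^{\|X\|^2/25}d\gamma\le C^m$ from (F1). This gives
$$Z_m(m/q^2)\le\int\big(e^{-qm/64}+\mathbf 1_{\rm exceptional}\big)f_{1000m}\,d\gamma\le\big(Ce^{-q/64}\big)^mZ_m(4000m), \tag{5}$$
with $C$ independent of $q$.

*Step 3: iteration.* Let $\Lambda(u)=\sum_ie^{-h_i^2/u}$, and write $\|\cdot\|_m$ for the $L^m$ norm. Consider the sum of products of $m$ terms of $\Lambda$, taken over ordered distinct indices. Each term lies in $[0,1]$, so this sum is at least $(\Lambda-m)_+^m$. By Maclaurin's inequality the average product is at most $(\Lambda/N)^m$. Exchangeability therefore gives
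$$NZ_m(u)^{1/m}\le\|\Lambda(u)\|_m\le m+NZ_m(u)^{1/m}.$$
For every integer $m\ge 1$ put $a(m)=\|\Lambda(m/q^2)\|_m/m$. By (5), for $8q\le m\le N/8000$,
$$a(m)\le1+Cq^2e^{-q/64}\,a(4000q^2m).$$
Fix $q$ so that the coefficient is at most $1/2$. For $m>N/8000$ we trivially have $a(m)\le8000$. By downward induction, $a(m)\le8000$ for all $m\ge8q$. Taking $m=\lceil q^2u\rceil+k+8q$ yields
$$\|\Lambda(u)\|_k\le C(u+k).$$

Finally, $\nu(t):=\#\{i:h_i\le t\}\le e\Lambda(t^2)$. By Minkowski's inequality, the sum $\sum_ie^{-h_i/t}=\int_0^\infty e^{-x}\nu(xt)\,dx$ has $L^k$ norm at most $C(t^2+k)$. The sum in the lemma is at most $e^k\,\mathbb E(\sum_ie^{-h_i/t})^k/k!$, which proves the claim. ∎

### 3) The good event

Let $0<\rho\le1$ and $1\le\tau\le\sqrt N$. Let $\mathcal G=\mathcal G(\rho,\tau)$ be the event that
$$\|W\|\le3\sqrt N,\qquad|A_0|\le\rho N, \tag{6}$$
$$\#\{i\in A_0:h_i\le t\}\le\rho t^2\quad\text{for all }t\ge\tau, \tag{7}$$
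$$Q(A)\le\tfrac18h(A)+b|A|^{3/2}+\rho\tau^3\quad\text{for all }A. \tag{8}$$

**Lemma 3.** *For a suitable absolute constant $b$,*
$$\mathbb P(\mathcal G^c)\le2e^{-N/4}+\frac{C}{(\rho\tau^3)^2}+\sum_{k>\rho\tau^2}\Big(\frac{Cd}{\rho}\Big)^k .$$

*Proof.* Since $\|W\|=\|\mathbf J\|$, the norm is controlled by (F1). Next, $\mathbb P(|A_0|\ge k)\le(ed/\rho)^k$ for $k=\lfloor\rho N\rfloor+1$.

If (7) fails, then $A_0$ contains a set $A$ of some size $k>\rho\tau^2$ with $h(A)\le k\sqrt{k/\rho}$. By independence and Lemma 2, this has probability at most $(Cd/\rho)^k$ for each $k$.

It remains to treat (8). Let $k=|A|$ and $x=\rho\tau^3$. For $k\le1$ there is nothing to prove. For $k>N/33$, (8) follows from the norm bound once $b\ge18$. For the other $k$ put
$$V=\frac1{N-k}\sum_{\substack{i<j\\ i,j\in A}}\ \sum_{r\notin A}T_{ijr},\qquad\alpha=\frac{k-1}{N-k}\le\frac1{32}.$$
Then $|V|^2\le k^2$ and $-\langle V,W\rangle=Q(A)/2-\alpha U(A)$. If (8) fails for $A$, then $U(A)\le h(A)$, and so
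$$-\langle V,W\rangle>\frac{h(A)}{32}+\frac{bk^{3/2}}2+\frac x2 .$$
For an integer $l\ge0$ let $\Omega_l=\mathcal K\cap\{l\le h(A)k^{-3/2}<l+1\}$. This set is preserved by adding $\lambda V$, $\lambda\ge0$. By Lemma 1, the probability of failure given $\Omega_l$ is at most
$$\exp\Big(-\frac{kl^2}{2048}-\frac{kb^2}8-\frac{x^2}{8k^2}\Big).$$
By Lemma 2, the probabilities of $\Omega_l$, summed over all $A$ of size $k$, are at most $(C(l+1)^2)^k$. Summing over $l$ and $k$, we get for large $b$ the bound
$$\sum_k(Ce^{-b^2/8})^ke^{-x^2/(8k^2)}\le\sum_k\frac{8k^2e^{-k}}{x^2}\le\frac C{x^2}.\qquad∎$$

From now on $\rho$ is below a sufficiently small absolute constant.

**Lemma 4.** *Assume (8). Suppose that for every $t\ge\tau$ at most $5\rho t^2$ elements of $A$ have $h_i\le t$. Suppose also that all gains at $A$ are at most $\theta$, where $\theta\ge\tau$. Then $|A|\le250\rho\theta^2$ and $U(A)\le C\rho\theta^3$.*

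*Proof.* Let $k=|A|$. By (3) and (8),
$$\tfrac34h(A)\le\theta k+2bk^{3/2}+2\rho\theta^3. \tag{9}$$
Suppose $k\ge10\rho\theta^2$, and put $t=\sqrt{k/(10\rho)}\ge\theta$. At most $k/2$ elements of $A$ have $h_i\le t$, so $h(A)\ge kt/2$. Dividing (9) by $k$ gives
$$\tfrac38t\le\tfrac65\theta+2b\sqrt{10\rho}\,t.$$
For small $\rho$ this forces $t\le5\theta$. So in all cases $k\le250\rho\theta^2$. Now (9) gives $h(A)\le C\rho\theta^3$, and (3) gives the bound on $U(A)$. ∎

### 4) The trajectory of the maximal dynamics

Put $\theta_j=2^j\tau$, and let $\ell\ge1$ be the least integer with $\rho\theta_\ell^2\ge N$. For $0\le j\le\ell$ let $n_j$ be the first time at which all gains are at most $\theta_j$, and put $n_{\ell+1}=0$. *Stage $j$* consists of the times $n_{j+1}\le n<n_j$. Each flip in this stage has gain above $\theta_j$.

**Proposition.** *Suppose that $\rho N\ge16\ell$. With probability at least $1-\mathbb P(\mathcal G^c)-C\ell^2e^{-c/\rho}$,*
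$$|A_{n_0}|\le250\rho\tau^2,\qquad U(A_{n_0})\le C\rho\tau^3,$$
*each stage $j$ has at most $C\rho\theta_j^2$ flips, and $|A_n|\le2\rho N$ for all $n\le n_0$.*

The dynamics may flip spins outside $A_0$. We show that these spins remain sparse among the spins of small field, so that Lemma 4 applies at every stage.

*Proof.* Put $H=\lceil\rho N/(16\ell)\rceil\le\rho N/(8\ell)$. Put $M_j=C_1\rho\theta_j^2$, where $C_1$ is a large absolute constant determined by Lemma 4.

**4.a) Frozen runs and bad spins.** For $F\subset A_0^c$, the *$F$-frozen run* is the maximal dynamics from $A_0$ in which the spins of $F$ may not be chosen. It stops when no other spin has positive gain, or as soon as $H$ distinct spins outside $A_0$ have been flipped. Let $D^F$ be the set of spins outside $A_0$ that it flips.

For $F=\{i\}$, write $A^i_n$ for the path and $D^i$ for this set, and put $R^i=[N]\setminus(A_0\cup D^i\cup\{i\})$. If $|A_0|\le\rho N$, then $|A_0\cup D^i|\le2\rho N$ and $|R^i|\ge N/2$. For $A\subset A_0\cup D^i$ define
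$$V_A=\frac1{|R^i|}\sum_{k\in A}\sum_{r\in R^i}T_{ikr},$$
$$Y_i(A)=-\langle V_A,W\rangle=W(i,A)-\frac{|A|\,W(i,R^i)+W(A,R^i)}{|R^i|}. \tag{10}$$
For $j<\ell$, let $p_j$ be the first time at which the $\{i\}$-frozen run makes a flip of gain at most $\theta_{j+1}$. If there is no such flip, let $p_j$ be its final time. Put $p_\ell=0$.

Call $i\notin A_0$ *bad* if at least one of the following holds.

- **(B1)** $W(i,A_0)<-\sqrt{N/\rho}$.
- **(B2)** $W(i,D^i)<-2\sqrt N$.
- **(B3)** For some $0\le j\le\ell$ we have $|A^i_{p_j}|\le M_j$, and $Y_i(A_n^i)\ge\theta_j/4$ at some time $n\in[p_j,p_j+M_j]$ of the run.

**4.b) The probability of being bad.** Fix $t\in(0,\infty]$.

*Condition (B1).* Given $W$, the variable $W(i,A_0)$ is a sum of independent terms with total mean $dh_i\ge0$. Under the norm bound in (6) we have $\sum_kW_{ik}^2\le9N$. Hoeffding's inequality gives
$$\mathbb P(\text{B1},\ h_i\le t,\ \mathcal G)\le e^{-2/(9\rho)}\,\mathbb P(h_i\le t). \tag{11}$$

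*Condition (B2).* For distinct $i,r\notin A_0$, condition on $A_0$ and on the path of the $\{i,r\}$-frozen run. A path is specified by linear inequalities between gains. So $W$ now has law $\gamma$ conditioned on a convex set, and this set is invariant under exchanging $i$ and $r$. Hence
$$\xi_{ir}=W(r,D^{\{i,r\}})-W(i,D^{\{i,r\}})$$
has conditional mean zero. It is $\sqrt{2H}$-Lipschitz, so by (F2) it exceeds $\sqrt N$ with probability at most $e^{-N/(4H)}$.

If $r\in R^i$, the $\{i,r\}$-frozen and $\{i\}$-frozen runs coincide. On $\mathcal G$ we have $\sum_rW(r,D^i)^2\le9NH$. So at most $9H\le N/4$ indices $r$ satisfy $W(r,D^i)<-\sqrt N$. Thus (B2) forces $\xi_{ir}>\sqrt N$ for at least $N/4$ indices $r$. By Markov's inequality,
$$\mathbb P(\text{B2},\ \mathcal G)\le4e^{-N/(4H)}\le4e^{-2\ell/\rho}\le4e^{-1/\rho}4^{-\ell}. \tag{12}$$

*Condition (B3).* Fix $j$. Condition on $A_0$, with $i\notin A_0$ and $|A_0|\le\rho N$. Condition also on the whole $\{i\}$-frozen path, on $p_j$, and on $h_i\le t$. Then $W$ has law $\gamma(\cdot\mid\Omega)$, where the convex set $\Omega$ is described by these requirements:

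- $W\in\mathcal K$ and $h_i\le t$;
- each chosen spin has positive gain, and this gain is the largest among the spins other than $i$;
- if $j<\ell$, the chosen gains up to time $p_j$ lie on the prescribed sides of $\theta_{j+1}$;
- if $|D^i|<H$, all final gains except that of $i$ are nonpositive.

Let $k\in A_0\cup D^i$ and $r\in R^i$, and add $\lambda T_{ikr}$ to $W$, where $\lambda\ge0$. Neither $i$ nor $r$ belongs to any $A_n^i$. By (2), the gains of all spins other than $i$ and $r$ are unchanged along the path. The gain of $r$, which is never chosen, changes by
$$2\lambda\big(\mathbf 1\{k\in A_n^i\}-1\big)\le0.$$
Also $h_i$ is unchanged and $\mathcal K$ is preserved. Hence $\Omega+\lambda T_{ikr}\subset\Omega$. By Lemma 1, every $Y_i(A^i_n)$ has nonpositive conditional mean.

For $A,A'\subset A_0\cup D^i$ with $|A\triangle A'|=a$ we have
$$|V_A-V_{A'}|^2\le a+\frac{a+a^2}{|R^i|}\le3a.$$
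By (F2), the increment of the centered process $Y_i(A_n^i)$ between times $n$ and $n'$ is sub-Gaussian with variance parameter $3|n-n'|$. Dyadic chaining bounds the conditional mean of the maximum over the window in (B3) by
$$C\sum_{l\ge0}\sqrt{(l+1)2^{-l}M_j}\le C\sqrt{M_j}\le\theta_j/8.$$
If $|A^i_{p_j}|\le M_j$, all sets in the window have size at most $2M_j$, so this maximum is $\sqrt{6M_j}$-Lipschitz. By (F2), it reaches $\theta_j/4$ with conditional probability at most $e^{-c/\rho}$. Therefore
$$\mathbb P(\text{B3},\ h_i\le t,\ \mathcal G)\le(\ell+1)e^{-c/\rho}\,\mathbb P(h_i\le t). \tag{13}$$

**4.c) Bad spins are sparse.** Let $\mathcal B$ be the set of bad spins. For $t\ge\tau$ we have $\sum_i\mathbb P(h_i\le t)\le Ct^2$ by Lemma 2, and $N4^{-\ell}\le\rho\tau^2\le t^2$. So (11)–(13) give
$$\mathbb E\big[\mathbf 1_{\mathcal G}\,\#\{i\in\mathcal B:h_i\le t\}\big]\le C\ell e^{-c/\rho}\min(t^2,N).$$
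Apply Markov's inequality at $t=\theta_0,\dots,\theta_\ell,\infty$, and absorb a factor $1/\rho$ into the exponential. On $\mathcal G$, outside an event of probability $C\ell^2e^{-c/\rho}$, we get
$$|\mathcal B|<H,\qquad\#\{i\in\mathcal B:h_i\le\theta_j\}\le\rho\theta_j^2\quad(0\le j\le\ell). \tag{14}$$
Assume $\mathcal G$ and (14) from now on. For every $t\ge\tau$, at most $5\rho t^2$ elements of $A_0\cup\mathcal B$ have $h_i\le t$. For $t\le\theta_\ell$ this follows from (7) and (14), and for larger $t$ it follows from $\rho t^2\ge N$. Thus every subset of $A_0\cup\mathcal B$ satisfies the counting hypothesis of Lemma 4.

**4.d) Up to time $n_0$ the trajectory stays inside $A_0\cup\mathcal B$.** Suppose not. Let $n<n_0$ be the first time at which a spin $i\notin A_0\cup\mathcal B$ is chosen, and let $j$ be its stage. For $C_1$ large enough,
$$|A_{n_{j+1}}|\le M_j,\qquad U(A_{n_{j+1}})\le M_j\theta_j. \tag{15}$$
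For $j<\ell$ this is Lemma 4. For $j=\ell$ it follows from $N\le\rho\theta_\ell^2$ and $U\le3N^{3/2}$. Each flip of the stage lowers $U\ge0$ by more than $\theta_j$. Hence $n-n_{j+1}\le M_j$.

Since $|\mathcal B|<H$, the $\{i\}$-frozen run agrees with the true one through time $n$, and $p_j=n_{j+1}$. Put $A=A_n$. Then $|A|\le2M_j$ and $|A|\le2\rho N$. It follows that $|A|\le C\rho\theta_j\sqrt N$ and $|A|/|R^i|\le1/2$.

The gain of $i$ exceeds $\theta_j$, so $W(i,A)>(\theta_j+h_i)/2$. Since (B1) and (B2) fail,
$$W(i,R^i)=h_i-W(i,A_0)-W(i,D^i)\le h_i+2\sqrt{N/\rho}.$$
By (6), $|W(A,R^i)|/|R^i|\le3\sqrt{2|A|}\le C\sqrt\rho\,\theta_j$. Substituting in (10), we get
$$Y_i(A)\ge\frac{\theta_j+h_i}2-\frac{h_i}2-C\sqrt\rho\,\theta_j\ge\frac{\theta_j}4 .$$
So (B3) holds, which contradicts $i\notin\mathcal B$.

Consequently $|A_n|\le2\rho N$ for $n\le n_0$. Also, (15) holds for every $j$, which bounds the lengths of the stages. Lemma 4 at time $n_0$ gives the remaining claims. ∎

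### 5) Proof of Theorem 2

**(a)** We may assume that $N$ is large and $d\log\log N$ is small, since otherwise the bound is trivial for large $C$. Take
$$\rho=\frac{c_1}{\log\log N},\qquad\tau=(500\rho)^{-1/2}.$$
Then $\ell\le C\log N$, and $\ell^2e^{-c/\rho}\le C/\log N$ if $c_1$ is small. Lemma 3 gives $\mathbb P(\mathcal G^c)\le C\rho+Cd/\rho$. The Proposition gives $|A_{n_0}|\le1/2$. So $A_{n_0}=\emptyset$, and the dynamics stops there.

**(b)** Take $\rho=\min(d^{9/10},\,c_1/\log\log N)$ and $\tau=(500\rho)^{-1/2}$. Then $d/\rho\to0$, and $\rho N\ge\log^2N\ge16\ell$ for large $N$. With probability tending to 1, the conclusions of the Proposition hold and $A_{n_0}=\emptyset$.

For $|A|,|B|\le2\rho N$, the quantity $W(A,B)$ has the form $x^T\mathbf Jy$, where $x,y\in\{0,\pm1\}^N$ have supports of size at most $2\rho N$. There are at most $e^{C\rho N\log(1/\rho)}$ such pairs, and each gives a centered normal variable of variance at most $8(\rho N)^2$. So with probability tending to 1, all these sets satisfy
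$$|W(A,B)|\le\Delta:=C(\rho N)^{3/2}\sqrt{\log(1/\rho)}.$$

Put $\delta=\rho^{1/6}$. Consider the part of the trajectory from the first state $A$ with all gains at most $(1+\delta)\theta$ to the first state $A'$ with all gains at most $\theta$. Let it have $m$ flips, and put $D=A\setminus A'$. By (2),
$$m\theta\le U(A)-U(A')\le h(D)+2\Delta\le(1+\delta)\theta|D|+4\Delta .$$
Since $|A'\setminus A|\le m-|D|$, it follows that
$$|A|-|A'|\ge2|D|-m\ge(1-2\delta)m-8\Delta/\theta .$$
Sum this over $\theta=\delta\sqrt N(1+\delta)^k$, $k\ge0$. The first time $m_*$ at which all gains are at most $\delta\sqrt N$ satisfies
$$(1-2\delta)m_*\le|A_0|+\frac{16\Delta}{\delta^2\sqrt N}.$$
The later flips belong to stages with $\theta_j<\delta\sqrt N$, so there are at most $C\rho\delta^2N$ of them.

The total number of flips therefore lies between $|A_0|$ and $(1+o(1))|A_0|+C\rho^{8/7}N$. Finally, $\rho^{8/7}\le d^{36/35}=o(d)$, and $|A_0|/(dN)\to1$ in probability.

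**(c)** Take $\rho=C_2d$, with $C_2$ chosen so that the series in Lemma 3 has ratio $1/2$. With $c$ from the Proposition, take
$$\ell=\lceil e^{c/(4\rho)}\rceil,\qquad\tau=2^{-\ell}\sqrt{N/\rho}.$$
For small fixed $d$ and large $N$ these parameters are admissible, and $\mathbb P(\mathcal G^c)\to0$. Outside an event of probability $Ce^{-c/(2\rho)}+o(1)$, the Proposition gives
$$|A_{n_0}|\le250\cdot4^{-\ell}N,\qquad U(A_{n_0})\le C4^{-\ell}N^{3/2}.$$
The energy only decreases after time $n_0$. Reducing $c$ and $d_0$ completes the proof. ∎

### 6) Proof of Theorem 3

Fix a small absolute constant $\rho$ and take $\tau=\log\log N$. If $d_0$ is small enough, then with probability tending to 1 the event $\mathcal G$ holds and $|A_0|\le\rho^2N$. We assume both.

Up to an additive constant, the function minimized at level $\theta$ is
$$F_\theta(A)=U(A)+\theta|A|-2\theta|A\cap A_0|.$$
By (3),
$$G_\theta(A):=\sum_{i\in A}\big(F_\theta(A)-F_\theta(A\setminus\{i\})\big)=h(A)-2Q(A)+\theta|A|-2\theta|A\cap A_0|.$$
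Separate the elements with $h_i\le8\theta$ from the others. Then (7) gives
$$2\theta|A\cap A_0|\le\tfrac14h(A)+128\rho\theta^3.$$
If $|A|\le\theta^2/(16b^2)$, then (8) gives $Q(A)\le h(A)/8+\theta|A|/4+\rho\theta^3$. For such sets,
$$F_\theta(A)\ge\tfrac34\theta|A|-129\rho\theta^3,\qquad G_\theta(A)\ge\tfrac12h(A)+\tfrac12\theta|A|-130\rho\theta^3. \tag{16}$$

We claim that throughout level $\theta$,
$$|A|\le7000\rho\theta^2,\qquad F_\theta(A)\le4680\rho\theta^3. \tag{17}$$

*The start.* Here $\theta=\sqrt N$, $|A_0|\le\rho^2\theta^2$, and $F_\theta(A_0)\le U(A_0)\le3N\sqrt{|A_0|}\le3\rho\theta^3$.

*One flip.* For small $\rho$ and large $N$ we have $7000\rho\theta^2+1\le\theta^2/(16b^2)$ at all levels. So (16) applies to the new set. The flip lowers $F_\theta$, and hence $|A|\le\frac43(4680+129)\rho\theta^2\le7000\rho\theta^2$.

*A change of level.* At the end of a level, $G_\theta(A)\le\theta|A|/4$. By (16),
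$$h(A)+\theta|A|\le520\rho\theta^3. \tag{18}$$
The same bound on $G_\theta$ gives $h(A)-2Q(A)\le\frac54\theta|A|$. By (3),
$$F_{\theta/2}(A)\le U(A)+\tfrac12\theta|A|\le\tfrac12h(A)+\tfrac98\theta|A|\le585\rho\theta^3=4680\rho(\theta/2)^3 .$$
Also $|A|\le2080\rho(\theta/2)^2$. This proves (17).

By (16) and (17), level $\theta$ has at most $C\rho\theta^2$ flips. So there are $O(N)$ flips in total. The initial fields cost $O(N^2)$ operations, and each flip costs $O(N)$.

The last level has $\theta<2\tau$. By (18), for small $\rho$ its final set satisfies $|A|\le\tau^2$ and $h(A)\le\tau^3$. With probability tending to 1, all $|J_{ij}|\le3\sqrt{\log N}$. The modulus $|h_i-2W(i,A)|$ of each current field then differs from $h_i$ by at most $6\tau^2\sqrt{\log N}$. So for large $N$ every spin of $A$ is listed, and every listed spin has $h_i\le2\log N$.

By Lemma 2 with $k=1$, the list has at most $\log^3N$ entries with probability tending to 1. The last step therefore takes $\exp(O((\log\log N)^3))=N^{o(1)}$ further operations. One of the sets it tries is $A$, so it outputs $\mathbf s^*$. ∎

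**Summary.** For Gaussian matrices the critical distance of the maximal dynamics is at least of order $1/\log\log N$. For the anchored dynamics it is bounded below by a positive constant.

## 5. Discussion and conclusions

The two types of matrices behave very differently for large $N$. In the EA model no descent repairs more than order $\sqrt N$ random errors. The maximal dynamics attains this order, while the random and minimal dynamics tolerate only a bounded number. This proves and quantifies the superiority of the maximal dynamics observed in [1].

In the SK model the maximal dynamics repairs order $N/\log\log N$ errors. Theorem 2(b) establishes the relation "trajectory length $\approx dN$" seen in [1], in the stated range of $d$. The double logarithm enters the proof because each of the $O(\log N)$ stages may spoil a fraction $e^{-c/d}$ of the spins with small fields. The anchor pulls such spins back to their start values, so that these errors do not accumulate.

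Several questions remain open. We have not shown that $1/\log\log N$ is the exact order for the maximal dynamics, nor that the random and minimal dynamics do worse on Gaussian matrices. Our constants are not optimized and give no estimate comparable to the value $d_c\approx0.35$ measured at $N=400$. It would be interesting to know whether Theorem 3 has an analogue for every $d<1/2$. Finally, all three theorems assume independent errors in the start point, so they do not provide a method for finding the ground state from the matrix alone.
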